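\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wQ}{\widetilde{Q}}

\begin{document}
\title[A short proof of the necessity of bounded commutators]
{A short proof of the necessity of bounded commutators on quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and elementary proof is given of the theorem of Guo, Lian and Wu that a commutator bounded between two quasi-Banach function spaces has its symbol in $BMO_\mu$. The commutator is tested on the two parts of a cube where the symbol lies above and below its mean, and no error term arises. The auxiliary spaces and the continuity hypothesis on the kernel turn out to be superfluous, in both the linear and the multilinear theorem.
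\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a linear operator acting on functions on $\mathbb{R}^n$, and let $b$ be locally integrable. The commutator of $T$ with the symbol $b$ is
\begin{equation*}
  [b,T]f=bTf-T(bf).
\end{equation*}
An $m$-linear operator $T$ has one commutator for each index $1\le i\le m$, namely
\begin{equation*}
  [b,T]_i(f_1,\dots,f_m)=bT(f_1,\dots,f_m)-T(f_1,\dots,bf_i,\dots,f_m).
\end{equation*}

The necessity problem, which goes back to Coifman, Rochberg and Weiss \cite{CRW}, is to bound an oscillation norm of $b$ by the norm of $[b,T]:X\to Y$. Chaffee and Cruz-Uribe \cite{CC} treated Banach function spaces by the Fourier series method of Janson \cite{Jan}. Guo, Lian and Wu \cite{GLW} then obtained a criterion which allows quasi-Banach spaces and rough kernels, and which covers $BMO$, the Lipschitz spaces and their weighted analogues at once.

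The aim of this note is to give a much simpler proof of their criterion. It is related to the earlier arguments as follows.
\begin{enumerate}
  \item The proof in \cite{GLW} develops the technique of Uchiyama \cite{Uch}. It tests the commutator on a function $\phi$ of mean zero and treats $bT\phi$ as an error. Controlling this error takes a second test function, two auxiliary spaces, a continuity hypothesis on the kernel, a truncation of $b$ and an absorption argument. The approximate weak factorization of Hyt\"onen \cite{Hyt} and the complex median method of Li and Li \cite{LL} reach more general kernels on Lebesgue spaces, but they too approximate the kernel and absorb an error.
  \item The median method of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR}, refined in \cite{Hyt}, uses signs instead. Suppose that the kernel has one sign on $\wQ\times Q$, where $\wQ$ is a translate of the cube $Q$. If $x\in\wQ$ and $b(x)\le t$, there is no cancellation in $[b,T]\chi_{Q\cap\{b>t\}}(x)$. Taking for $t$ a median of $b$ on $\wQ$, one controls $\int_Q(b-t)_+$ on one half of $\wQ$ and $\int_Q(b-t)_-$ on the other half. In the setting of \cite{GLW}, however, half of a cube may have arbitrarily small $Y$-norm relative to the whole cube. This happens for $Y=L^p(\omega)$ with $\omega$ doubling but not in $A_\infty$; see \cite{FM} for such weights. The adaptation of the method to ball Banach function spaces in \cite{TYYZ} uses duality and the boundedness of the maximal operator.
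  \item We borrow the sign observation from \cite{LOR,Hyt}, but take for $t$ the \emph{mean of $b$ on $Q$ itself}. Then $\int_Q(b-t)_+$ and $\int_Q(b-t)_-$ are equal, so it does not matter on which side of $t$ the value $b(x)$ lies. The same lower bound holds on all of $\wQ$, and any monotone quasi-norm can be applied to it. The equality of the two integrals is of course well known; Bastero, Milman and Ruiz \cite{BMR} used it for commutators of maximal functions. Our contribution is to combine it with the sign observation.
\end{enumerate}

Section 2 contains the linear theorem and its proof, which relies on no outside result. Section 3 treats the multilinear theorem by the same argument. In Section 4 we give two applications, and an example showing that a monotonicity of $\mu$ used tacitly in \cite{GLW} cannot simply be dropped (see Remark \ref{rem-mu}).

\section{The structure theorem and a pointwise estimate in linear setting}
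By a function space we mean a quasi-normed space $X$ of measurable functions on $\mathbb{R}^n$, real or complex, with the following two properties.

\medskip
\noindent\textbf{Basic assumptions}:
\begin{enumerate}[(i)]
  \item $\|f\|_X\le\|g\|_X$ whenever $|f|\le|g|$ a.e.;
  \item $\chi_A\in X$ for every bounded measurable set $A$.
\end{enumerate}

Cubes are closed and have sides parallel to the axes, $\lambda Q$ is the concentric dilate of $Q$, and $Q_0=[-1/2,1/2]^n$. For a positive function $\mu$ on the set of cubes, $BMO_\mu$ consists of the functions $b\in L^1_{\rm loc}(\mathbb{R}^n)$ with
\begin{equation*}
  \|b\|_{BMO_\mu}:=\sup_Q\frac1{\mu(Q)}\int_Q|b-b_Q|<\infty,\qquad\text{where } b_Q:=\frac1{|Q|}\int_Qb .
\end{equation*}
Implicit constants never depend on $b$ or on the cube.

Let $\alpha<n$, let $\Omega$ be measurable and homogeneous of degree zero, and put
\begin{equation}\label{operator}
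  T_\alpha f(x)=\int_{\mathbb{R}^n}\frac{\Omega(x-y)}{|x-y|^{n-\alpha}}f(y)\,dy .
\end{equation}
We use \eqref{operator} only off the support of $f$, at points where the integral converges absolutely. Thus it is immaterial how the singularity is interpreted when $\alpha\le0$. We assume that, on some nonempty open set $E\subset\mathbb{S}^{n-1}$,
\begin{equation}\label{sign}
  c\le\Omega\le C,\qquad\text{where } 0<c<C\ \text{ or }\ c<C<0 .
\end{equation}
The spaces $X$, $Y$ and the function $\mu$ will be linked by
\begin{equation}\label{balance}
  \|\chi_Q\|_X\lesssim\|\chi_Q\|_Y\,\mu(Q)\,|Q|^{\alpha/n-1}\qquad\text{for all cubes } Q,
\end{equation}
and will satisfy one of two doubling conditions, for all $\lambda>1$ and all cubes $Q$:
\begin{enumerate}[(a)]
  \item $\|\chi_{\lambda Q}\|_Y\le C_\lambda\|\chi_Q\|_Y$;
  \item $\|\chi_{\lambda Q}\|_X\le C_\lambda\|\chi_Q\|_X$, and $\mu(P)\le C_\lambda\mu(Q)$ for every translate $P\subset\lambda Q$ of $Q$.
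\end{enumerate}

\begin{remark}\label{rem-mu}
In \cite{GLW} the second half of (b) is written as $\mu(\lambda Q)\le C_\lambda\mu(Q)$. This implies the form above when $\mu$ is increasing under inclusion, even up to a constant, and every $\mu$ in the applications of \cite{GLW} is increasing. The form above is also the one actually used there: see the step $\mu(Q_{(l)})\lesssim_l\mu(Q_1)$ in the proof of \cite[Theorem 3.1]{GLW}, the only place where case (b) is written out. Some such reading is unavoidable, because with concentric dilates alone and no monotonicity the theorem is false (Proposition \ref{prop-example}). In case (a), $\mu$ is arbitrary.
\end{remark}

The main theorem of Guo, Lian and Wu is the following. In it, all spaces are also required to be complete and to have the Fatou property, $\alpha\ge-1$, and $\Omega$ has mean zero if $\alpha\le0$.

\medskip

{\bf Theorem A} (\cite[Theorem 2.1]{GLW}).\quad{\it Assume \eqref{sign}, \eqref{balance}, and either {\rm(a)} or {\rm(b)}. Assume further that there are function spaces $\widetilde Y$ and $Z$ such that
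\begin{enumerate}[\rm(1)]
  \item $Y\cdot Z\subset\widetilde Y$ and $\|\chi_Q\|_{\widetilde Y}\sim\|\chi_Q\|_Y\|\chi_Q\|_Z$ for all cubes $Q$;
  \item the ratio $\|f\|_Z/\|\chi_{Q_0}\|_Z$ is preserved, up to constants, when the same dilation and translation are applied to $f$ and $\chi_{Q_0}$;
  \item every nonempty open subset of $E$ contains the directions of a sequence $h_l\to\infty$ along which
  $$\Big\|\int_{Q_0}|\Omega(\cdot-y+h_l)-\Omega(\cdot+h_l)|\,dy\Big\|_{Z(Q_0)}\to0 .$$
\end{enumerate}
If $b\in L^1_{\rm loc}(\mathbb{R}^n)$ and $[b,T_\alpha]:X\to Y$ is bounded, then $\|b\|_{BMO_\mu}\lesssim\|[b,T_\alpha]\|_{X\to Y}$.}

\medskip

We prove it with all of these further requirements removed.

\begin{theorem}[Structure, linear case]\label{thm-linear}
Let $X$, $Y$ be function spaces. Assume \eqref{sign}, \eqref{balance}, and either {\rm(a)} or {\rm(b)}. If $b\in L^1_{\rm loc}(\mathbb{R}^n)$ and $[b,T_\alpha]:X\to Y$ is bounded, then $b\in BMO_\mu$ and
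\begin{equation*}
  \|b\|_{BMO_\mu}\lesssim\|[b,T_\alpha]\|_{X\to Y}.
\end{equation*}
\end{theorem}

\begin{proof}
\emph{Step 1: translating the cube.} Replacing $\Omega$ by $-\Omega$ if necessary, let $c>0$. The cone $\{z\ne0: z/|z|\in E\}$ is open and dilation invariant, so it contains $h+[-1,1]^n$ for some $h$. Given a cube $Q$ of side length $\rho$, put $\wQ=Q+\rho h$. For $x\in\wQ$ and $y\in Q$ we have $(x-y)/\rho\in h+[-1,1]^n$. Hence $\wQ$ and $Q$ are disjoint, and the kernel $k(x,y)=\Omega(x-y)|x-y|^{\alpha-n}$ satisfies
\begin{equation}\label{kernel}
  c_0|Q|^{\alpha/n-1}\le k(x,y)\le C_0|Q|^{\alpha/n-1},\qquad x\in\wQ,\ y\in Q,
\end{equation}
with $c_0,C_0>0$ independent of $Q$.

\emph{Step 2: splitting at the mean.} Suppose first that $b$ is real, and let
\begin{equation*}
  Q^+=\{y\in Q: b(y)>b_Q\},\qquad Q^-=\{y\in Q: b(y)<b_Q\}.
\end{equation*}
Since $\int_Q(b-b_Q)=0$, each of these sets carries exactly half of $\int_Q|b-b_Q|$. Let $x\in\wQ$. If $b(x)\le b_Q$, then $b(y)-b(x)\ge|b(y)-b_Q|$ for all $y\in Q^+$. If $b(x)\ge b_Q$, then $b(x)-b(y)\ge|b(y)-b_Q|$ for all $y\in Q^-$. In either case \eqref{kernel} gives
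\begin{equation}\label{key}
  |Q|^{\alpha/n-1}\int_Q|b-b_Q|\lesssim\max_{\pm}\Big|\int_{Q^\pm}\big(b(x)-b(y)\big)k(x,y)\,dy\Big|,\qquad x\in\wQ,
\end{equation}
with constant $2/c_0$. If $b$ is complex, apply this to whichever of $\operatorname{Re}b$, $\operatorname{Im}b$ has the larger mean oscillation on $Q$. As $k$ is real, \eqref{key} follows for $b$, with the sets so obtained and constant $4/c_0$.

\emph{Step 3: taking norms.} The integrals on the right of \eqref{key} are $[b,T_\alpha]\chi_{Q^\pm}(x)$. By (i) and the quasi-triangle inequality,
\begin{equation*}
  \|\chi_{\wQ}\|_Y\,|Q|^{\alpha/n-1}\int_Q|b-b_Q|
  \lesssim\sum_\pm\big\|[b,T_\alpha]\chi_{Q^\pm}\big\|_Y
  \le2\,\|[b,T_\alpha]\|_{X\to Y}\|\chi_Q\|_X .
\end{equation*}
It therefore suffices to check that
\begin{equation*}
  \|\chi_Q\|_X\lesssim\|\chi_{\wQ}\|_Y\,\mu(Q)\,|Q|^{\alpha/n-1}.
\end{equation*}
With $\lambda=2|h|+1$ we have $Q\subset\lambda\wQ$ and $\wQ\subset\lambda Q$. In case (a), use \eqref{balance} for $Q$ together with $\|\chi_Q\|_Y\le C_\lambda\|\chi_{\wQ}\|_Y$. In case (b), use \eqref{balance} for $\wQ$ together with $\|\chi_Q\|_X\le C_\lambda\|\chi_{\wQ}\|_X$ and $\mu(\wQ)\le C_\lambda\mu(Q)$.
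\end{proof}

Some endpoint estimates are not norm inequalities. For these, \cite[Proposition 2.2]{GLW} gives a pointwise bound by a separate argument, assuming condition (3) of Theorem A with $Z=L^\infty$. Steps 1 and 2 have already proved such a bound without that condition, and we record it.

\begin{proposition}[Pointwise estimate, linear case]\label{prop-pointwise}
Assume \eqref{sign}. There are $h\in\mathbb{R}^n$ and $\gamma>0$ with the following property. For every $b\in L^1_{\rm loc}(\mathbb{R}^n)$ and every cube $Q$ there are measurable sets $Q^\pm\subset Q$ such that
\begin{equation*}
  \max_\pm\big|[b,T_\alpha]\chi_{Q^\pm}\big|\ge\gamma\,|Q|^{\alpha/n-1}\int_Q|b-b_Q|\qquad\text{a.e. on }\wQ=Q+|Q|^{1/n}h .
\end{equation*}
\end{proposition}

\section{The structure theorem in multilinear setting}
Let $m\in\mathbb{N}$ and $\alpha<mn$. Let $T$ be an $m$-linear operator with a measurable kernel $K$, in the sense that
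\begin{equation}\label{operator-m}
  T(f_1,\dots,f_m)(x)=\int_{\mathbb{R}^{mn}}K(x,y_1,\dots,y_m)\prod_{j=1}^mf_j(y_j)\,dy_1\cdots dy_m
\end{equation}
for a.e.\ $x\notin\bigcap_j\operatorname{supp}f_j$ at which the integral converges absolutely. In place of \eqref{sign}, we assume that for some nonempty open cone $\Gamma\subset\mathbb{R}^{mn}\setminus\{0\}$ with vertex at the origin,
\begin{equation}\label{sign-m}
  c\le\Big(\sum_{j=1}^m|x-y_j|\Big)^{mn-\alpha}K(x,y_1,\dots,y_m)\le C\quad\text{if }(x-y_1,\dots,x-y_m)\in\Gamma,
\end{equation}
where $0<c<C$ or $c<C<0$.

The next result was proved in \cite[Theorem 3.1]{GLW} under additional hypotheses analogous to (1)--(3) of Theorem A. Remark \ref{rem-mu} applies here too.

\begin{theorem}[Structure, multilinear case]\label{thm-multi}
Assume \eqref{sign-m}. Let $X_1,\dots,X_m,Y$ be function spaces such that, for all cubes $Q$, all $\lambda>1$ and all $j$,
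\begin{equation}\label{balance-m}
  \prod_{l=1}^m\|\chi_Q\|_{X_l}\lesssim\|\chi_Q\|_Y\,\mu(Q)\,|Q|^{\alpha/n-1},\qquad
  \|\chi_{\lambda Q}\|_{X_j}\le C_\lambda\|\chi_Q\|_{X_j}.
\end{equation}
Suppose that $Y$ satisfies {\rm(a)}, or that $\mu$ satisfies the second half of {\rm(b)}. If $b\in L^1_{\rm loc}(\mathbb{R}^n)$ and $[b,T]_i:X_1\times\cdots\times X_m\to Y$ is bounded for some $i$, then
\begin{equation*}
  \|b\|_{BMO_\mu}\lesssim\|[b,T]_i\|_{X_1\times\cdots\times X_m\to Y}.
\end{equation*}
\end{theorem}

\begin{proof}
We may take $c>0$. Fix $h=(h^1,\dots,h^m)$ with $h+[-1,1]^{mn}\subset\Gamma$. Given a cube $Q$ of side length $\rho$, put $\wQ=Q+\rho h^i$ and $Q_j=\wQ-\rho h^j$, so that $Q_i=Q$. For $x\in\wQ$ and $y_j\in Q_j$,
\begin{equation*}
  \rho^{-1}(x-y_1,\dots,x-y_m)\in h+[-1,1]^{mn}\subset\Gamma .
\end{equation*}
Thus $K\sim\rho^{\alpha-mn}$ on $\wQ\times Q_1\times\cdots\times Q_m$. Moreover, $\wQ$ does not meet $\bigcap_jQ_j$, because $0\notin\Gamma$.

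Let $k(x,y_i)$ be the integral of $K$ over $y_j\in Q_j$ for all $j\ne i$. Then $k$ satisfies \eqref{kernel}, which is the only property of the kernel used in Step 2. So \eqref{key} holds. By \eqref{operator-m}, the integrals in \eqref{key} are the values at $x$ of $[b,T]_i(f_1,\dots,f_m)$, where $f_i=\chi_{Q^\pm}$ and $f_j=\chi_{Q_j}$ for $j\neq i$. Taking norms, we get
\begin{equation*}
  \|\chi_{\wQ}\|_Y\,|Q|^{\alpha/n-1}\int_Q|b-b_Q|
  \lesssim\|[b,T]_i\|_{X_1\times\cdots\times X_m\to Y}\prod_{j=1}^m\|\chi_{Q_j}\|_{X_j}.
\end{equation*}
Each of $\wQ,Q_1,\dots,Q_m$ lies in the $(4|h|+1)$-fold dilate of any other. Hence \eqref{balance-m} gives
\begin{equation*}
  \prod_{j=1}^m\|\chi_{Q_j}\|_{X_j}\lesssim\|\chi_P\|_Y\,\mu(P)\,|Q|^{\alpha/n-1}
  \qquad\text{for } P=Q \text{ and for } P=\wQ .
\end{equation*}
Take $P=Q$ if $Y$ satisfies (a), and $P=\wQ$ otherwise. In both cases we have $\|\chi_P\|_Y\,\mu(P)\lesssim\|\chi_{\wQ}\|_Y\,\mu(Q)$, and the theorem follows.
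\end{proof}

\section{Applications and an example}

\subsection{$BMO$ and commutators with doubling weights}
For weighted spaces, \cite{GLW} takes $Z=L^\infty$, and this imposes some uniform continuity on $\Omega$; see \cite[Corollaries 4.5 and 4.7]{GLW}. Under \eqref{sign} no continuity is needed. Below, a weight is a locally integrable function $\omega$ which is positive a.e., and it is doubling if $\omega(\lambda Q)\le C_\lambda\omega(Q)$ for all $\lambda>1$ and all cubes $Q$.

\begin{corollary}
Assume \eqref{sign}. Let $0\le\alpha<n$, $0<p\le q<\infty$ and $1/q=1/p-\alpha/n$. Suppose that $\omega^p$ and $\omega^q$ are weights, at least one of them doubling. If $b\in L^1_{\rm loc}(\mathbb{R}^n)$ and $[b,T_\alpha]:L^p(\omega^p)\to L^{q,\infty}(\omega^q)$ is bounded, then $b\in BMO(\mathbb{R}^n)$.
\end{corollary}

\begin{proof}
H\"older's inequality gives $\omega^p(Q)^{1/p}\le|Q|^{\alpha/n}\omega^q(Q)^{1/q}$, which is \eqref{balance} with $\mu(Q)=|Q|$. Condition (a) holds if $\omega^q$ is doubling, and (b) holds if $\omega^p$ is. Now apply Theorem \ref{thm-linear}.
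\end{proof}

The necessity of $BMO$ for the weak $L\log L$ estimate with an $A_1$ weight was shown in \cite{GLW} for Lipschitz $\Omega$, and recently by Wen and Wu \cite{WW} for non-degenerate kernels, which need not satisfy \eqref{sign}. For kernels that do satisfy \eqref{sign}, any doubling weight is allowed.

\begin{corollary}
Assume \eqref{sign}. Let $b\in L^1_{\rm loc}(\mathbb{R}^n)$, let $\omega$ be a doubling weight, and let $\Phi:(0,\infty)\to(0,\infty)$ satisfy $\Phi(s)\to0$ as $s\to0$. If
\begin{equation*}
  \omega\big(\{x:|[b,T_0]\chi_A(x)|>t\}\big)\le\Phi(1/t)\,\omega(A)
\end{equation*}
for all $t>0$ and all bounded measurable sets $A$, then $b\in BMO(\mathbb{R}^n)$.
\end{corollary}

\begin{proof}
Let $Q$ be a cube with $t:=\frac{\gamma}{2|Q|}\int_Q|b-b_Q|>0$. By Proposition \ref{prop-pointwise}, the two sets $\{|[b,T_0]\chi_{Q^\pm}|>t\}$ cover $\wQ$ up to a null set. So, with $\lambda=2|h|+1$,
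\begin{equation*}
  \omega(Q)\le C_\lambda\,\omega(\wQ)\le2C_\lambda\,\Phi(1/t)\,\omega(Q).
\end{equation*}
Thus $\Phi(1/t)\ge(2C_\lambda)^{-1}$, which bounds $t$ independently of $Q$.
\end{proof}

\subsection{The doubling condition on $\mu$}
We finally justify the reading of (b) adopted in Remark \ref{rem-mu}. This example is not used in the proofs above.

\begin{proposition}\label{prop-example}
Let $0<\alpha<n$. Theorem A becomes false if the second half of {\rm(b)} is replaced by $\mu(\lambda Q)\le C_\lambda\mu(Q)$ and no monotonicity is required of $\mu$.
\end{proposition}

\begin{proof}
Fix $\beta\in(\alpha,n)$, let $H=\{x:x_1>0\}$, and put $\Omega=\chi_H$ and $b(x)=|x|^{-\beta}\chi_H(x)$. Define
\begin{equation*}
  \|f\|_X=\max\{\|f\|_{L^1},\|f\|_{L^\infty}\},\quad
  \|f\|_Y=\Big\|\frac{f}{1+b}\Big\|_{L^\infty},\quad
  \mu(Q)=|Q|^{1-\alpha/n}\frac{\|\chi_Q\|_X}{\|\chi_Q\|_Y}.
\end{equation*}
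Both spaces are Banach spaces with the Fatou property, and \eqref{balance} is an equality. Also $\|\chi_{\lambda Q}\|_X\le\lambda^n\|\chi_Q\|_X$, whence $\mu(\lambda Q)\le\lambda^{2n-\alpha}\mu(Q)$. Since $\Omega=1$ on $H$, condition \eqref{sign} and (1)--(3) hold with $E=H\cap\mathbb{S}^{n-1}$, $Z=L^\infty$ and $\widetilde Y=Y$.

If $x\notin H$ and $\Omega(x-y)\ne0$, then $y\notin H$, so $b(x)=b(y)=0$. Hence $[b,T_\alpha]f=0$ off $H$. For $x\in H$,
\begin{equation*}
\begin{split}
  |[b,T_\alpha]f(x)|
  &\le b(x)\int_{\mathbb{R}^n}\frac{|f(y)|\,dy}{|x-y|^{n-\alpha}}
  +\|f\|_{L^\infty}\int_{\mathbb{R}^n}\frac{dy}{|x-y|^{n-\alpha}|y|^{\beta}}\\
  &\lesssim\big(b(x)+|x|^{\alpha-\beta}\big)\|f\|_X\lesssim(1+b(x))\|f\|_X .
\end{split}
\end{equation*}
Therefore $[b,T_\alpha]:X\to Y$ is bounded. On the other hand, for $Q=\rho Q_0$ with $\rho<1$ we have $\|\chi_Q\|_X=\|\chi_Q\|_Y=1$, so $\mu(Q)=\rho^{n-\alpha}$. By the homogeneity of $b$,
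\begin{equation*}
  \frac1{\mu(Q)}\int_Q|b-b_Q|=\rho^{\alpha-\beta}\int_{Q_0}|b-b_{Q_0}|\to\infty\qquad\text{as }\rho\to0 .
\end{equation*}
Thus $b\notin BMO_\mu$.
\end{proof}

\end{document}
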